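\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title[Rosenthal's inequality for a pair of symmetric spaces]{Rosenthal's inequality for an arbitrary pair of quasi-Banach symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-Banach symmetric function space and $E$ a quasi-Banach symmetric sequence space. We prove that Rosenthal's description of
$$\big\|\,\|(f_k)_{k\ge1}\|_E\,\big\|_X$$
by disjoint copies of the independent random variables $f_k$ is valid if and only if an $E$-valued version of the Kruglov operator is bounded on $X$. Nothing further is assumed about either space. The theorem of Jiao, Sukochev, Xie and Zanin, which concerns all $E$ simultaneously, follows without its Fatou hypothesis. We also give a deterministic two-sided formula for the distribution of $\|(f_k)_{k\ge1}\|_E$. It computes the above quantity for every pair $(X,E)$, including those for which Rosenthal's inequality fails. Finally, we find the order of the best constant.
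\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a quasi-Banach symmetric function space on $(0,1)$, let $E$ be a quasi-Banach symmetric sequence space, and let $(f_k)_{k\ge1}$ be a finite or infinite sequence of independent random variables (notation is explained in Section \ref{prelim}). Throughout, we write
$$S=\big\|(f_k)_{k\ge1}\big\|_E,\qquad f=\bigoplus_{k\ge1}f_k .$$
We call $(X,E)$ a \emph{Rosenthal pair} if
\begin{equation}\label{ros}
\|S\|_X\approx_{X,E}\|f\|_{X,E}:=\big\|\mu(f)\chi_{(0,1)}\big\|_X+\big\|(\mu(m,f))_{m\ge1}\big\|_E
\end{equation}
for all such sequences in $X$. Our aims are to determine all Rosenthal pairs and to compute $\|S\|_X$ for the remaining pairs.

Rosenthal \cite{Ro} proved \eqref{ros} for $X=L_p$ and $E=\ell_1$. Carothers and Dilworth \cite{CD} and Johnson and Schechtman \cite{JS} enlarged the class of admissible $X$. Following work of Gordon, Litvak, Sch\"utt and Werner \cite{GLSW}, Montgomery-Smith \cite{MS} formulated \eqref{ros} in general and proved it for Banach spaces $X$ and $E$ such that $L_q\subset X$ for some $q<\infty$. Junge \cite{Ju} showed that for $X=L_p$ and Banach $E$ the constant is $O(p/\log p)$, as in the scalar case \cite{JSZ}. The lower estimate in \eqref{ros} is always true, by \cite{JS} and a theorem of Astashkin and Tikhomirov \cite{AT}.

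For $E=\ell_1$ and $X$ with the Fatou property, the upper estimate is equivalent to the boundedness of the Kruglov operator $K$ on $X$. This comes from the work of Braverman \cite{Br} and of Astashkin and Sukochev \cite{AS05}; see \cite{ASZ} for quasi-Banach spaces. For Banach $X$, the same condition is sufficient whenever $\ell_1\subset E$ and $\|\sigma_k\|_{E\to E}\le k$ for all $k$ (see the survey \cite{ASsurvey}). The result closest to ours is due to Jiao, Sukochev, Xie and Zanin \cite[Theorem 1.1]{JSXZ}: if $X$ has the Fatou property, then $(X,E)$ is a Rosenthal pair \emph{for all $E$} exactly when $K$ is bounded on every power $X_r$, $0<r<1$.

These conditions are dictated by the worst $E$ in a class, and they do not decide whether \eqref{ros} holds for a given pair. For instance, no exponential Orlicz space $\exp L^\alpha$ satisfies the condition of \cite{JSXZ}. To treat a single pair, we replace the sum in the definition of $K$ by the quasi-norm of $E$. For a measurable function $g$ on $(0,1)$, let
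$$K_Eg=\big\|(g_1,\dots,g_N,0,0,\dots)\big\|_E,$$
where $g_1,g_2,\dots$ are independent copies of $g$ and $N$ is an independent Poisson variable with parameter $1$. This operator has a deterministic counterpart:
\begin{equation}\label{Thead}
T_Eg(t)=\sup\Big\{\big\|(\mu(t_i,g))_{i=1}^n\big\|_E:\ n\ge1,\ t_i\in(0,1),\ t_1\cdots t_n\ge n!\,t\Big\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{pair thm}
For every quasi-Banach symmetric function space $X$ and every quasi-Banach symmetric sequence space $E$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $(X,E)$ is a Rosenthal pair.
\item $K_E$ is bounded on $X$.
\item $T_E$ is bounded on $X$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ and $E$ be as above and let $0<r,\alpha<\infty$.
\begin{enumerate}[{\rm (1)}]
\item If $\ell_r\subset E\subset\ell_{r,\infty}$, then $(X,E)$ is a Rosenthal pair if and only if $K$ is bounded on $X_r$.
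\item $(\exp L^\alpha,E)$ is a Rosenthal pair if and only if $\ell_\alpha\subset E$.
\item $X$ forms a Rosenthal pair with every $E$ if and only if $K$ is bounded on $X_q$ for all $0<q<1$. This remains true if \eqref{ros} is required only for finite sequences.
\end{enumerate}
\end{corollary}

Part (3) is \cite[Theorem 1.1]{JSXZ} without the Fatou property.

When $(X,E)$ is not a Rosenthal pair, one needs more information than $f$ contains. It is supplied by the \emph{higher disjoint sums}
$$f^{[m]}=\bigoplus_{A\subset\mathbb N,\ |A|=m}\ \min_{k\in A}|f_k|,\qquad m\ge1 .$$
The distribution function of $f^{[m]}$ is the $m$-th elementary symmetric function of the distribution functions of the $f_k$. For $0<t<1$, let $\Sigma_t$ consist of all sequences $s=(s_m)_{m\ge1}$ in $(0,1]$ which are eventually equal to $1$ and satisfy $\prod_m s_m\ge t$. Put
$$R(t)=\sup_{s\in\Sigma_t}\Big\|\big(\mu(s_m^m,f^{[m]})\big)_{m\ge1}\Big\|_E .$$

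\begin{theorem}\label{dist thm}
There is a constant $C$, depending only on the concavity modulus $C_E$, such that for every sequence of independent random variables
\begin{equation}\label{dist}
C^{-1}\mu(2t,S)\le R(t)\le C\mu(t/2,S),\qquad 0<t<1 .
\end{equation}
Consequently, $\|S\|_X\approx\|R\|_X$ for every $X$, with constants depending only on $C_X$ and $C_E$. Also, for every nondecreasing $\Phi:[0,\infty]\to[0,\infty]$,
$$\frac12\int_0^1\Phi(R(t)/C)\,dt\le\EE\,\Phi(S)\le2\int_0^1\Phi(CR(t))\,dt .$$
\end{theorem}

For $E=\ell_1$, deterministic formulas of a different form were found by Lata{\l}a \cite{La} for moments and by Hitczenko and Montgomery-Smith \cite{HM} for tails. For general $E$, the $\Phi$-moments were computed in \cite[Theorem 1.3]{JSXZ} when $\Phi$ is convex and satisfies the $\Delta_2$-condition.

Let $\CC(X,E)$ be the best constant in the upper estimate in \eqref{ros}. Formula \eqref{best} below gives its order for every pair. Astashkin and Sukochev \cite{AS10} proved that $\CC(X,\ell_1)\approx\|K\|_{X\to X}$ for Banach $X$ with the Fatou property. We extend this under a weak growth condition on the fundamental function $\varphi_E$.

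\begin{theorem}\label{const thm}
Suppose that, for some $A,\gamma>0$,
\begin{equation}\label{growth}
\|\sigma_k\|_{E\to E}\le Ak^\gamma\quad(k\ge1),\qquad
\varphi_E(n)\ge\frac1A\Big(\frac{\log n}{\log\log n}\Big)^\gamma\quad(n\ge3).
\end{equation}
Then, with constants depending only on $A$, $\gamma$, $C_E$ and $C_X$,
$$\CC(X,E)\approx\|K_E\|_{X\to X}.$$
In particular, $\CC(L_p,E)\approx_E\varphi_E\big(p/\log(ep)\big)$ for $1\le p<\infty$.

For Banach spaces, where one may take $\gamma=1$, the growth condition is sharp: if $0<h(n)=o(\log n/\log\log n)$, then there is a Banach symmetric sequence space $E$ with $\varphi_E\gtrsim_h h$ and $\sup_{p\ge1}\CC(L_p,E)/\|K_E\|_{L_p\to L_p}=\infty$.
\end{theorem}

The proof of Theorem \ref{dist thm} refines the classical bound for a single order statistic by an elementary symmetric function, as used in \cite{MS}. We apply it to all dyadic order statistics at once by choosing disjoint sets of witnesses, in the spirit of van den Berg and Kesten \cite{BK}. In Theorem \ref{pair thm}, the difficulty is that $K_E$ sees only functions supported on sets of measure at most $1$. In fact, $\CC(X,E)$ cannot be bounded in terms of $\|K_E\|_{X\to X}$ alone (Remark \ref{nonuniform}). We get around this by iterating the operator; for iterates of $K$ itself, compare \cite{AS05,AZSS}.

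Section \ref{prelim} contains notation and two elementary lemmas. Theorem \ref{dist thm} is proved in Section \ref{sec dist}, Theorem \ref{pair thm} and Corollary \ref{cor} in Section \ref{sec pair}, and Theorem \ref{const thm} in Section \ref{sec const}.

\section{Preliminaries}\label{prelim}

\subsection{Symmetric function and sequence spaces}

For a measurable function $g$, let $d_g(\lambda)$ be the measure of $\{|g|>\lambda\}$, and let $\mu(t,g)=\inf\{\lambda\ge0:d_g(\lambda)\le t\}$. Infinite values are allowed. For $0\le\lambda<\infty$,
\begin{equation}\label{inverse}
\mu(t,g)>\lambda\iff d_g(\lambda)>t .
\end{equation}
The left-continuous rearrangement used in \cite{JSXZ} gives an equivalent right-hand side in \eqref{ros}. The disjoint sum $\bigoplus_kf_k$ is any function on $(0,\infty)$ with distribution function $\sum_kd_{f_k}$. For a sequence $x$, we set $x_m^*=\inf\{\lambda\ge0:|\{k:|x_k|>\lambda\}|<m\}$, $m\ge1$. Finite sequences are extended by zeros.

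A quasi-Banach space $X$ of measurable functions on $(0,1)$ is \emph{symmetric} if $g\in X$ and $\mu(h)\le\mu(g)$ imply $h\in X$ and $\|h\|_X\le\|g\|_X$. Symmetric sequence spaces are defined in the same way using $x^*$. Quasi-norms are infinite outside their spaces, and are normalized by $\|\chi_{(0,1)}\|_X=\|e_1\|_E=1$. The constants in the quasi-triangle inequalities are denoted by $C_X$ and $C_E$. \emph{The constants implied by $\lesssim$ and $\approx$ depend only on $C_X$, $C_E$ and any subscripts.}

Should $S$ fail to be measurable for an infinite sequence, it is understood as its least measurable majorant. This has no effect below, since we estimate $S$ on explicit measurable sets.

The dilations $g\mapsto g(\cdot/2)$ and $g\mapsto g(\cdot/3)$ have norm $\lesssim1$ on $X$. By the Aoki--Rolewicz theorem \cite{KPR}, there is $\rho=\rho(C_X)\in(0,1]$ such that
\begin{equation}\label{AR}
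\Big\|\sum_jg_j\Big\|_X\lesssim\Big(\sum_j\|g_j\|_X^\rho\Big)^{1/\rho},\qquad g_j\ge0 .
\end{equation}
This applies to infinite pointwise sums, because $X$ is complete and convergence in $X$ implies convergence in measure. Likewise, $\ell_q\subset E$ for all small $q>0$.

The operator $\sigma_L$ repeats each term of a sequence $L$ times. The fundamental function is $\varphi_E(x)=\|e_1+\dots+e_{\lceil x\rceil}\|_E$, $x>0$. Put $\beta=\log_2(2C_E)$. Since $\|\sigma_2\|_{E\to E}\le2C_E$, we have
\begin{equation}\label{dil}
\|\sigma_L\|_{E\to E}\le(2L)^\beta,\qquad\varphi_E(Lx)\le\|\sigma_L\|_{E\to E}\,\varphi_E(x),\qquad L\in\mathbb N .
\end{equation}

We use the quasi-norms
$$\|x\|_{\ell_{r,\infty}}=\sup_mm^{1/r}x_m^*,\quad
\|g\|_{\exp L^\alpha}=\sup_{0<t<1}\frac{\mu(t,g)}{\log^{1/\alpha}(e/t)},\quad
\|g\|_{X_r}=\big\||g|^{1/r}\big\|_X^r .$$
In the notation of the introduction, the Kruglov operator is $Kg=g_1+\dots+g_N$. We put $\|K_E\|_{X\to X}=\sup\{\|K_Eg\|_X:\|g\|_X\le1\}$, and similarly for $T_E$. Since $K_{\ell_r}g=(K|g|^r)^{1/r}$,
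\begin{equation}\label{power}
K_{\ell_r}\text{ is bounded on }X\iff K\text{ is bounded on }X_r .
\end{equation}

\subsection{Two classical inequalities}

Let $\varepsilon_m$ be the $m$-th elementary symmetric function of $n$ nonnegative numbers. Maclaurin's inequality \cite[Theorem 52]{HLP} says that $(\varepsilon_m/\binom nm)^{1/m}$ is nonincreasing in $m$. Adding zeros and letting $n\to\infty$, we see that
\begin{equation}\label{mac}
(m!\,\varepsilon_m)^{1/m}\ \text{ is nonincreasing in }m .
\end{equation}
By monotone convergence, \eqref{mac} also holds for countably many numbers.

Harris' inequality \cite{Ha,EPW} says that $\PP(\bigcap_iB_i)\ge\prod_i\PP(B_i)$ if the indicators of the events $B_i$ are coordinatewise nondecreasing functions of the same independent real random variables. It extends from finitely to countably many variables by martingale convergence.

\subsection{Passing to subsequences}

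\begin{lemma}\label{sub lemma}
For every sequence $x$ and every $L\in\mathbb N$,
$$\|x\|_E\lesssim_Lx_1^*+\|(x^*_{Lm})_{m\ge1}\|_E .$$
\end{lemma}
\begin{proof}
Use $x^*\le\sigma_L(x_1^*,x_L^*,x_{2L}^*,\dots)$ and \eqref{dil}.
\end{proof}

Let $\Sigma_t^\uparrow$ be the set of nondecreasing sequences in $\Sigma_t$.

\begin{lemma}\label{mono lemma}
Let $G_m(v)\in[0,\infty]$ be nonincreasing both in $m\in\mathbb N$ and in $v\in(0,1]$. Then, for $L\in\mathbb N$ and $0<t<1$,
$$\sup_{s\in\Sigma_t}\|(G_m(s_m))_m\|_E\lesssim_LG_1(t)+\sup_{s\in\Sigma_t^\uparrow}\|(G_{Lm}(s_{Lm}))_m\|_E .$$
\end{lemma}
\begin{proof}
Let $s\in\Sigma_t$, let $s'\in\Sigma_t^\uparrow$ be its nondecreasing rearrangement, and put $x_m=G_m(s_m)$. Since $s_m\ge t$, we have $x_1^*\le G_1(t)$. If $x_m>G_j(s_j')$, then $m<j$ or $s_m<s_j'$. There are fewer than $2j$ such $m$, so $x_{2j}^*\le G_j(s_j')$. Now apply Lemma \ref{sub lemma} with $2L$ in place of $L$.
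\end{proof}

\section{Proof of Theorem \ref{dist thm}}\label{sec dist}

Lemma \ref{upper lemma} gives the upper estimate for $S$, and Lemmas \ref{one lemma} and \ref{lower lemma} give the lower one. None of them involves the space $E$.

We may assume that $f_k\ge0$. Let $(Y_m)_{m\ge1}=((f_k)_{k\ge1})^*$ be the order statistics and let $N_\lambda=|\{k:f_k>\lambda\}|$. Then $S=\|(Y_m)_m\|_E$, and $Y_m>\lambda$ if and only if $N_\lambda\ge m$. Define $r_m$ and $F_m$ by
$$r_m(\lambda)^m=d_{f^{[m]}}(\lambda)=\sum_{|A|=m}\prod_{k\in A}\PP(f_k>\lambda)=\EE\binom{N_\lambda}m,\qquad F_m(v)=\mu(v^m,f^{[m]}).$$
Thus $r_1=d_f$, $F_1=\mu(f)$ and $R(t)=\sup_{s\in\Sigma_t}\|(F_m(s_m))_m\|_E$. By \eqref{inverse},
$$F_m(v)>\lambda\iff r_m(\lambda)>v .$$
The numbers $(m!)^{1/m}$ increase and lie in $[m/e,m]$. Hence \eqref{mac} gives
\begin{equation}\label{rmono}
r_n\le\min\{1,em/n\}\,r_m,\qquad n\ge m .
\end{equation}
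In particular, $F_m(v)$ is nonincreasing in both $m$ and $v$.

\begin{lemma}\label{upper lemma}
Let $0<t<1$. With probability at least $1-t$, there is a (random) $s\in\Sigma_t$ such that $Y_{16m}\le F_m(s_m)$ for all $m\ge1$.
\end{lemma}
\begin{proof}
For integers $i,l\ge0$, put $\lambda_{i,l}=\mu(2^{-l},f^{[2^i]})$ and
$$\nu_i=\min\{l\ge0:\ Y_{2^{i+3}}\le\lambda_{i,l}\},\qquad\min\emptyset=\infty .$$

{\bf Step 1:} Let ${\bf l}=(l_i)_{i\ge0}$ be a sequence of nonnegative integers with finite support $I$. We claim that
\begin{equation}\label{joint}
\PP(\nu_i\ge l_i\text{ for all }i)\le\prod_{i\in I}(2/9)^{2^i}\,16^{1-l_i}.
\end{equation}
Write $\tau_i=\lambda_{i,l_i-1}$ for $i\in I$. We may assume that these numbers are finite, as otherwise the event is empty. On this event, at least $2^{i+3}$ of the $f_k$ exceed $\tau_i$ for each $i\in I$. Going through $I$ in increasing order, we can choose pairwise disjoint sets $A_i$ with $|A_i|=2^{i+2}$ and $f_k>\tau_i$ for $k\in A_i$. Indeed, fewer than $2^{i+2}$ indices have been used before step $i$. Summing over all disjoint families $(A_i)$ and using independence, we bound the probability in \eqref{joint} by $\prod_{i\in I}r_{2^{i+2}}(\tau_i)^{2^{i+2}}$. For $m=2^i$ we have $r_m(\tau_i)^m\le2^{1-l_i}$, so \eqref{rmono} yields
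$$r_{4m}(\tau_i)^{4m}\le(e/4)^{4m}\big(r_m(\tau_i)^m\big)^4\le(2/9)^m\,16^{1-l_i}.$$
This proves \eqref{joint}.

{\bf Step 2:} If $\sum_i\nu_i>\log_2(1/t)$, then there is a finitely supported ${\bf l}\ne0$ with $l_i\le\nu_i$ for all $i$ and $t\prod_i2^{l_i}>1$. Note that $\sum_{l\ge1}2^l16^{1-l}=16/7$ and $\sum_{i\ge0}(2/9)^{2^i}\le2/7$. Therefore
\begin{align*}
\PP\Big(\sum_i\nu_i>\log_2\frac1t\Big)&\le t\sum_{{\bf l}\ne0}\ \prod_{i:\,l_i\ge1}(2/9)^{2^i}\,2^{l_i}16^{1-l_i}\\
&=t\Big(\prod_{i\ge0}\big(1+\tfrac{16}7(2/9)^{2^i}\big)-1\Big)\le t\,(e^{32/49}-1)\le t .
\end{align*}

{\bf Step 3:} Suppose that $\sum_i\nu_i\le\log_2(1/t)$. For $2^{i-1}<m\le2^i$, put $s_m=2^{-\nu_i/2^i}$. Then $s\in\Sigma_t$, and
$$Y_{16m}\le Y_{2^{i+3}}\le\lambda_{i,\nu_i}=F_{2^i}(s_m)\le F_m(s_m).$$
\end{proof}

\begin{lemma}\label{one lemma}
For all $m\ge1$ and $\lambda\ge0$,
$$\PP(Y_m>\lambda)\ge\big(1-\tfrac12\,3^{-m}\big)\min\{1,r_{512m}(\lambda)\}^m .$$
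\end{lemma}
\begin{proof}
Let $d=d_f(\lambda)=\EE N_\lambda$. If $d\ge4m$, then
$$\PP(N_\lambda<m)\le2^{m-1}\,\EE\,2^{-N_\lambda}\le2^{m-1}e^{-d/2}\le\tfrac12\,3^{-m}.$$
If $d<4m$, we use a first passage argument. Let $H_j$ be the event that $j$ is the $m$-th index $k$ with $f_k>\lambda$. On $H_j$ we have $N_\lambda=m+M_j$, where $M_j=|\{k>j:f_k>\lambda\}|$. The variable $M_j$ is independent of $H_j$, and $\EE\,2^{M_j}\le e^d$. Hence
$$r_m(\lambda)^m=\EE\binom{N_\lambda}m\le\sum_j\EE\big(2^{N_\lambda}\chi_{H_j}\big)\le(2e^4)^m\,\PP(N_\lambda\ge m).$$
Since $2e^5<512$, \eqref{rmono} gives $r_{512m}\le r_m/(2e^4)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lower lemma}
Let $s\in\Sigma_t^\uparrow$ and $x_m=F_m(s_m)$. Then
$$\PP(Y_m\ge x_{1024m}\text{ for all }m\ge1)\ge3t/4 .$$
\end{lemma}
\begin{proof}
Let $B_m=\{Y_m\ge x_{512m}\}$. If $0\le\lambda<x_{512m}$, then $r_{512m}(\lambda)>s_{512m}$. Letting $\lambda\uparrow x_{512m}$ in Lemma \ref{one lemma}, we obtain
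$$\PP(B_m)\ge\big(1-\tfrac12\,3^{-m}\big)s_{512m}^m\ge\big(1-\tfrac12\,3^{-m}\big)\prod_{j=m}^{2m-1}s_j .$$
This is also true, trivially, when $x_{512m}=0$. By Harris' inequality,
$$\PP\Big(\bigcap_{i\ge0}B_{2^i}\Big)\ge\Big(1-\frac12\sum_{m\ge1}3^{-m}\Big)\prod_{j\ge1}s_j\ge\frac{3t}4 .$$
Given $m$, choose $i$ with $m\le2^i<2m$. Since $x$ is nonincreasing, on this intersection we have $Y_m\ge Y_{2^i}\ge x_{512\cdot2^i}\ge x_{1024m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist thm}]
We have $\PP(Y_1>F_1(t))\le t$ and $F_1(t)\le R(t)$. By Lemmas \ref{sub lemma} and \ref{upper lemma},
$$S\lesssim Y_1+\|(Y_{16m})_m\|_E\le2R(t)$$
outside a set of probability at most $2t$. This is the first inequality in \eqref{dist}.

If $0\le\lambda<F_1(t)$, then
$$\PP(S>\lambda)\ge\PP(Y_1>\lambda)\ge1-e^{-d_f(\lambda)}\ge1-e^{-t}>t/2 .$$
Thus $F_1(t)\le\mu(t/2,S)$. By Lemma \ref{lower lemma}, also
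$$\|(F_{1024m}(s_{1024m}))_m\|_E\le\mu(t/2,S),\qquad s\in\Sigma_t^\uparrow .$$
Lemma \ref{mono lemma} now gives the second inequality in \eqref{dist}. The remaining assertions follow from the boundedness of dilations on $X$ and a change of variable.
\end{proof}

\section{Proofs of Theorem \ref{pair thm} and Corollary \ref{cor}}\label{sec pair}

Lemma \ref{extremal lemma} finds the largest $R$ compatible with a given disjoint sum, and Lemma \ref{K lemma} compares $K_E$ with $T_E$. Lemmas \ref{tail lemma} and \ref{iteration lemma} are used for the implication (iii)$\Rightarrow$(i).

We extend $T_E$ to functions $f$ on $(0,\infty)$ by
\begin{equation}\label{Tfull}
T_Ef(t)=\sup_{s\in\Sigma_t}\big\|(\mu(ms_m,f))_{m\ge1}\big\|_E,\qquad0<t<1 .
\end{equation}
For functions supported in $(0,1)$ this agrees with \eqref{Thead}. Indeed, only the indices with $ms_m<1$ contribute, and if there are $n$ of them, the product of these numbers $ms_m$ is at least $n!\,t$. Conversely, given $t_1,\dots,t_n$, take $s_m=t_m/m$ for $m\le n$ and $s_m=1$ for $m>n$.

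\begin{lemma}\label{extremal lemma}
Let $f$ be a measurable function on $(0,\infty)$.
\begin{enumerate}[{\rm (a)}]
\item Every independent sequence with disjoint sum $f$ satisfies
$$\max\big\{\mu(t,f),\|(\mu(m,f))_m\|_E\big\}\le R(t)\lesssim T_Ef(t),\qquad0<t<1 .$$
\item If $\mu(t,f)<\infty$ for all $t>0$, then there is an independent sequence with disjoint sum $f$ such that $T_Ef(t)\lesssim R(t)$ for all $0<t<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We know that $\mu(t,f)=F_1(t)\le R(t)$. If $d_f(\lambda)>m$, then
$$r_m(\lambda)^m=\EE\binom{N_\lambda}m\ge\EE(N_\lambda-m+1)>1 .$$
So $\mu(m,f)\le F_m(1)$, which proves the first inequality. By \eqref{rmono}, $r_{3m}\le d_f/m$, and hence $F_{3m}(v)\le\mu(mv,f)$. Also, $(s_{3m})_m\in\Sigma_t$ whenever $s\in\Sigma_t$. The second inequality now follows from Lemma \ref{mono lemma} with $L=3$.

(b) For $k\ge1$, put
$$\pi_k(d)=\frac d{d+k-1}\cdot\frac d{d+k}\quad(0<d<\infty),\qquad\pi_k(0)=0,\quad\pi_k(\infty)=1 .$$
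Each $\pi_k:[0,\infty]\to[0,1]$ is continuous and increasing, and $\sum_k\pi_k(d)=d$ by telescoping. Hence there are independent $f_k\ge0$ with $\PP(f_k>\lambda)=\pi_k(d_f(\lambda))$, and their disjoint sum is $f$.

Let $0<v\le1$ and $d=d_f(\lambda)>4mv$. For $k\le4m$ we have
$$\pi_k(d)>\pi_k(4mv)\ge\Big(\frac v{1+v}\Big)^2\ge\frac{v^2}4 .$$
Therefore $r_m(\lambda)^m>\binom{4m}m(v^2/4)^m\ge v^{2m}$. This shows that
$$\mu(4mv,f)\le F_m(v^2).$$
If $s\in\Sigma_t^\uparrow$, then $s_{4m}^2\ge s_{4m-1}s_{4m}$, so $(s_{4m}^2)_m\in\Sigma_t$. It remains to apply Lemma \ref{mono lemma} to $G_m(v)=\mu(mv,f)$ with $L=4$.
\end{proof}

Part (a) and Theorem \ref{dist thm} recover the known estimate $\|S\|_X\gtrsim\|f\|_{X,E}$. So $(X,E)$ is a Rosenthal pair if and only if $\CC(X,E)<\infty$. Any sequence with disjoint sum $f$ satisfies $\mu(f_k)\le\mu(f)\chi_{(0,1)}$, and thus lies in $X$ when $\|f\|_{X,E}<\infty$. Hence Theorem \ref{dist thm} and Lemma \ref{extremal lemma} give, for every pair,
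\begin{equation}\label{best}
\CC(X,E)\approx\sup\big\{\|T_Ef\|_X:\ \|f\|_{X,E}\le1\big\}.
\end{equation}

The next lemma uses the binomial approximation of the Poisson law, as in \cite{AS05}. Given $g$ on $(0,1)$, let
$$S_n=\|(\delta_kg_k)_{k=1}^n\|_E,$$
where the $g_k$ are copies of $g$, the $\delta_k$ are indicators of events of probability $1/n$, and all these variables are independent. The disjoint sum of $(\delta_kg_k)_{k=1}^n$ is $g$. Let $T_E^{(n)}g$ be the supremum in \eqref{Thead} restricted to tuples of length at most $n$.

\begin{lemma}\label{K lemma}
For every measurable $g$ on $(0,1)$ and $0<t<1$,
\begin{equation}\label{finite}
T_E^{(n)}g(t)\lesssim\mu(t/2,S_n),
\end{equation}
and $\mu(2t,K_Eg)\lesssim T_Eg(t)\lesssim\mu(t/3,K_Eg)$. In particular, $\|K_Eg\|_X\approx\|T_Eg\|_X$.
\end{lemma}
\begin{proof}
For the sequence $(\delta_kg_k)_{k=1}^n$ and $m\le n$, we have
$$r_m^m=\binom nm\Big(\frac{d_g}n\Big)^m\ge\Big(\frac{d_g}m\Big)^m .$$
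So $F_m(v)\ge\mu(mv,g)$, whence $R\ge T_E^{(n)}g$. Now \eqref{finite} follows from \eqref{dist}.

The law of $\delta_1+\dots+\delta_n$ tends to that of $N$ in total variation. Conditioning on these variables, we see that $\PP(S_n>\lambda)\to\PP(K_Eg>\lambda)$ for every $\lambda\ge0$. Let $C=C(C_E)$ be large enough. By \eqref{dist} and Lemma \ref{extremal lemma}(a), $\PP(S_n>CT_Eg(t))\le2t$, and this passes to the limit. If $0\le\lambda<T_Eg(t)/C$, then \eqref{finite} gives $\PP(S_n>\lambda)>t/2$ for large $n$. Hence $\PP(K_Eg>\lambda)>t/3$.
\end{proof}

From now on, put $p(t)=\max\{16,\log(1/t)\}$. We have
\begin{equation}\label{Tone}
\varphi_E\Big(\frac{p(t)}{\log p(t)}\Big)\lesssim T_E\chi_{(0,1)}(t),\qquad0<t<1 .
\end{equation}
Indeed, $T_E\chi_{(0,1)}(t)\ge\varphi_E(n)$ whenever $n!\,t<1$. Take $n=1$ if $p(t)=16$ and $n=\lfloor p(t)/\log p(t)\rfloor$ otherwise, and use \eqref{dil}.

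\begin{lemma}\label{tail lemma}
Let $\|f\|_{X,E}\le1$ and $g=\mu(f)\chi_{(0,1)}$. Let $0<t<1$, $p=p(t)$, $u>0$ and $L=\lceil2e^u\rceil$. Then
\begin{align}
T_Ef(t)&\lesssim T_Eg(t)+\|\sigma_L\|_{E\to E}+\varphi_E(p/u),\label{tailA}\\
T_Ef(t)&\lesssim T_Eg(t)+\|\sigma_L\|_{E\to E}+\varphi_E\Big(\frac p{\log p}\Big)+\frac{\varphi_E(p/u)}{\varphi_E(p^{1/4}/2)} .\label{tailB}
\end{align}
\end{lemma}
\begin{proof}
Put $a_j=\mu(j,f)$. Then $\|a\|_E\le1$, so $a_j\le1/\varphi_E(j)\le1$. Since $\lceil v/2\rceil\le v$ for $v\ge1$, we have $\mu(v,f)\le\mu(v,g)+a_{\lceil v/2\rceil}$ for all $v>0$. It therefore suffices to estimate $\|y\|_E$, where $y_m=a_{\lceil ms_m/2\rceil}$ and $s\in\Sigma_t$.

As $\sum_m\log(1/s_m)\le p$, the set $J=\{m:s_m<e^{-u}\}$ has at most $p/u$ elements. Outside $J$ we have $y_m\le a_{\lceil m/L\rceil}=(\sigma_La)_m$. On $J$ we use $y_m\le1$. This gives \eqref{tailA}.

For \eqref{tailB}, let $J_0=\{m:s_m<p^{-1/2}\text{ or }m\le p^{3/4}\}$. Then
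$$|J_0|\le2p/\log p+p^{3/4}\le4p/\log p .$$
On $J_0$ we again use $y_m\le1$. On $J\setminus J_0$ we have $ms_m\ge p^{1/4}$, and hence $y_m\le1/\varphi_E(p^{1/4}/2)$.
\end{proof}

To control the last term of \eqref{tailA} by \eqref{Tone}, we shall take $u$ proportional to $\log p$. The middle term is then bounded by a small power of $p$. The following lemma shows that such a loss is harmless.

\begin{lemma}\label{iteration lemma}
If $T_E$ is bounded on $X$ and $\varphi_E$ is unbounded, then $p(\cdot)^\epsilon\in X$ for some $\epsilon>0$.
\end{lemma}
\begin{proof}
Fix $n\ge2$ with $\varphi_E(n)\ge4\|T_E\|_{X\to X}$. For $0<v\le1/n$, \eqref{Thead} gives
$$T_E\chi_{(0,v)}\ge\varphi_E(n)\chi_{(0,v^n/n!)}\ge\varphi_E(n)\chi_{(0,v^{2n})}.$$
Thus $\|\chi_{(0,v^{2n})}\|_X\le\frac14\|\chi_{(0,v)}\|_X$. Put $v_j=n^{-(2n)^j}$ for $j\ge0$. By induction, $\|\chi_{(0,v_j)}\|_X\le4^{-j}$. So \eqref{AR} shows that
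$$h=\chi_{(0,1)}+\sum_{j\ge0}2^j\chi_{(0,v_j)}\in X .$$
Define $\epsilon$ by $(2n)^\epsilon=2$. For $v_{j+1}\le t<v_j$, we have
$$\log^\epsilon(1/t)\le2^{j+1}\log^\epsilon n\le2h(t)\log^\epsilon n .$$
Since $h\ge1$ and $p$ is bounded on $[v_0,1)$, it follows that $p(\cdot)^\epsilon\lesssim_nh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair thm}]
Lemma \ref{K lemma} gives (ii)$\Leftrightarrow$(iii). For $g$ supported in $(0,1)$ we have $\|g\|_{X,E}=\|g\|_X$. Hence \eqref{best} yields
\begin{equation}\label{necessity}
\|K_E\|_{X\to X}\approx\|T_E\|_{X\to X}\lesssim\CC(X,E),
\end{equation}
which proves (i)$\Rightarrow$(iii).

Assume (iii). Let $\|f\|_{X,E}\le1$ and $g=\mu(f)\chi_{(0,1)}$. If $\varphi_E$ is bounded, then \eqref{tailA} with $u=1$ gives $T_Ef\lesssim_ET_Eg+1$. Otherwise, take $\epsilon$ from Lemma \ref{iteration lemma} and apply \eqref{tailA} with $u=(\epsilon/\beta)\log p(t)$. By \eqref{dil} and \eqref{Tone},
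$$T_Ef(t)\lesssim_\epsilon T_Eg(t)+p(t)^\epsilon+T_E\chi_{(0,1)}(t).$$
In both cases $\|T_Ef\|_X\lesssim_{X,E}1$. By \eqref{best}, $(X,E)$ is a Rosenthal pair.
\end{proof}

For the corollary we need one more estimate. Put $D_mg(t)=\mu((m!\,t)^{1/m},g)$.

\begin{lemma}\label{weak lemma}
For every measurable $g$ on $(0,1)$ and every $r>0$,
$$\sup_m\varphi_E(m)D_mg\le T_Eg,\qquad T_{\ell_r}g\le3^{1/r}\sup_mm^{1/r}D_mg .$$
\end{lemma}
\begin{proof}
Taking $m$ equal points in \eqref{Thead} gives $\varphi_E(m)D_mg\le T_E^{(m)}g$, and hence the first inequality.

Fix $t$ and put $M=\sup_mm^{1/r}D_mg(t)$. Let $t_1,\dots,t_n$ be as in \eqref{Thead}, and set
$$v_i=\log(1/t_i),\qquad V=\sum_{i=1}^nv_i,\qquad m_i=\min\{n,\lfloor V/v_i\rfloor\}\ge1 .$$
Then $t_i^{m_i}\ge e^{-V}\ge n!\,t\ge m_i!\,t$, so $\mu(t_i,g)\le D_{m_i}g(t)$. Therefore
$$\sum_{i=1}^n\mu(t_i,g)^r\le M^r\sum_{i=1}^n\frac1{m_i}\le M^r\sum_{i=1}^n\Big(\frac1n+\frac{2v_i}V\Big)=3M^r .$$
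\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The inclusions are continuous by the closed graph theorem. Hence $T_Eg\lesssim_{E,r}T_{\ell_r}g$ and $m^{1/r}\lesssim_{E,r}\varphi_E(m)$. By Lemma \ref{weak lemma}, $T_Eg\approx_{E,r}T_{\ell_r}g$. Now use Theorem \ref{pair thm} and \eqref{power}.

(2) Let $g(t)=\log^{1/\alpha}(e/t)$. Being monotone and homogeneous, $T_E$ is bounded on $\exp L^\alpha$ if and only if $T_Eg\le Bg$ almost everywhere for some $B$. For $t_1,\dots,t_n$ as in \eqref{Thead},
$$\sum_{i=1}^ng(t_i)^\alpha\le n-\log n!+\log(1/t)\le2g(t)^\alpha .$$
So $\ell_\alpha\subset E$ is sufficient. Conversely, suppose that $T_Eg\le Bg$, and let $x_1,\dots,x_n>0$ satisfy $\sum_ix_i^\alpha=1$. For $w>\log n!$, take $t=e^{-w}$ and $t_i=\exp(-(w-\log n!)x_i^\alpha)$. For almost every such $w$ we get
$$(w-\log n!)^{1/\alpha}\|x\|_E\le B(1+w)^{1/\alpha}.$$
Letting $w\to\infty$ gives $\|x\|_E\le B$. By completeness, $\ell_\alpha\subset E$.

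(3) Suppose that $K$ is bounded on $X_q$ for all $0<q<1$. Given $E$, choose such a $q$ with $\ell_q\subset E$. Then $K_Eg\lesssim_EK_{\ell_q}g$, so $(X,E)$ is a Rosenthal pair by \eqref{power} and Theorem \ref{pair thm}.

Conversely, suppose that \eqref{ros} holds for finite sequences and every $E=\ell_r$. By \eqref{finite}, for every $r>0$ and $g\in X$,
$$m^{1/r}\|D_mg\|_X\le\|T_{\ell_r}^{(m)}g\|_X\lesssim_r\|S_m\|_X\lesssim_{X,r}\|g\|_X .$$
Given $q$, choose $r$ so small that $\rho(1/r-1/q)>1$. Lemma \ref{weak lemma} and \eqref{AR} give
$$\|T_{\ell_q}g\|_X\le3^{1/q}\Big\|\sum_mm^{1/q}D_mg\Big\|_X\lesssim_{X,q}\|g\|_X .$$
By Lemma \ref{K lemma} and \eqref{power}, $K$ is bounded on $X_q$.
\end{proof}

\begin{remark}
If $X$ has the Fatou property, then finite sequences suffice in Theorem \ref{pair thm}(i), by \eqref{finite} and $T_E^{(n)}g\uparrow T_Eg$. For a general pair they do not. Put $q_1=16$ and $q_{j+1}=3q_j^2$. Let $X$ be the closed symmetric subspace of $\exp L^1$ consisting of all $g$ such that $\mu(ce^{-2q_j^2},g)=o(q_j^2)$ for every $c>0$. For $E=\ell_1$ and finite sequences, $X$ inherits \eqref{ros} from $\exp L^1$. Let $g(t)=q_j$ when $q_j<\log(1/t)\le q_{j+1}$, and $g(t)=0$ elsewhere. Then $g\in X$. Taking $n=q_j$ and $t_i=e^{-q_j-1}$ in \eqref{Thead} gives $T_{\ell_1}g(t)\ge q_j^2$ for $t\le2e^{-2q_j^2}$. Thus $T_{\ell_1}g\notin X$.
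\end{remark}

\section{Proof of Theorem \ref{const thm}}\label{sec const}

We first compute the norm of $K_E$ on $L_p$, and then give a lower bound for $\CC(L_p,E)$ which can be much larger.

\begin{lemma}\label{Lp lemma}
For every $E$ and $1\le p<\infty$, $\|K_E\|_{L_p\to L_p}\approx\varphi_E(p/\log(ep))$.
\end{lemma}
\begin{proof}
Let $n=\lceil p/\log(ep)\rceil$. Then $\log n!\le n\log n\le2p$, so $\PP(N=n)\ge e^{-3p}$. Hence $\|K_E\chi_{(0,1)}\|_p\ge e^{-3}\varphi_E(n)$.

On the other hand, \eqref{dil} gives
$$K_Eg\le\varphi_E(n)(2+2N/n)^\beta\Big(\sum_{k=1}^N|g_k|^p\Big)^{1/p}.$$
Condition on $N$ and use the Poisson identity $\EE[N\psi(N)]=\EE\,\psi(N+1)$ to obtain
$$\|K_Eg\|_p\le\varphi_E(n)\,\|4+2N/n\|_{\beta p}^\beta\,\|g\|_p .$$
The standard estimate $\|N\|_q\approx q/\log(eq)$, $q\ge1$, finishes the proof.
\end{proof}

For $n\ge16$, put $w(n)=\log n/\log\log n$.

\begin{lemma}\label{test lemma}
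Let $n\ge16$, $k=\lfloor w(n)\rfloor$ and $p=n\log n$. Then
$$\|K_E\|_{L_p\to L_p}\lesssim\varphi_E(n),\qquad\CC(L_p,E)\ge\frac{\varphi_E(kn)}{2e\,\varphi_E(n)} .$$
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{Lp lemma}. For the second, take the indicators of $kn$ independent events of probability $1/k$. Their disjoint sum is $f=\chi_{(0,n)}$, and $\|f\|_{L_p,E}\le2\varphi_E(n)$. All the events occur together with probability $k^{-kn}\ge e^{-p}$. Hence $\|S\|_p\ge\varphi_E(kn)/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const thm}]
The estimate $\|K_E\|_{X\to X}\lesssim\CC(X,E)$ is \eqref{necessity}. For the converse, apply \eqref{tailB} with $u=\frac12\log\log p$, where $p=p(t)$. Then $L\le3\sqrt{\log p}$, and \eqref{growth} and \eqref{dil} give
\begin{align*}
\|\sigma_L\|_{E\to E}&\lesssim_{A,\gamma}(\log p)^{\gamma/2}\lesssim_{A,\gamma}\varphi_E\Big(\frac p{\log p}\Big),\\
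\varphi_E(p/u)&\lesssim_{A,\gamma}\Big(\frac{\log p}{\log\log p}\Big)^\gamma\varphi_E\Big(\frac p{\log p}\Big)\lesssim_{A,\gamma}\varphi_E(p^{1/4}/2)\,\varphi_E\Big(\frac p{\log p}\Big).
\end{align*}
By \eqref{Tone}, it follows that $T_Ef\lesssim_{A,\gamma}T_E(\mu(f)\chi_{(0,1)})+T_E\chi_{(0,1)}$ whenever $\|f\|_{X,E}\le1$. Now \eqref{best} and Lemma \ref{K lemma} yield $\CC(X,E)\lesssim_{A,\gamma}\|K_E\|_{X\to X}$. The statement about $L_p$ follows from Lemma \ref{Lp lemma}.

It remains to prove sharpness. Let $\psi(n)=\sup_mh(m)\min\{1,n/m\}$. Then $\psi\ge h$, $\psi$ is nondecreasing and $\psi(n)/n$ is nonincreasing. Since $w(n)\uparrow\infty$ and $w(n)/n$ decreases, $\psi(n)=o(w(n))$. After rescaling $h$, we may assume that $\psi(1)=1$.

Choose integers $16\le n_1<n_2<\cdots$ inductively, and set
$$k_j=\lfloor w(n_j)\rfloor,\qquad b_1=\psi(n_1),\qquad b_j=\max\{\psi(n_j),k_{j-1}b_{j-1}\}\quad(j\ge2).$$
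Taking each $n_j$ large enough, we arrange that $b_j\le k_j/j$ and that $b_j/n_j$ decreases. Define
$$\varphi(n)=\max\Big\{\psi(n),\ \sup_jb_j\min\{n/n_j,k_j\}\Big\},\qquad
\|x\|_E=\sup_n\frac{\varphi(n)}n\sum_{m=1}^nx_m^* .$$
The function $\varphi$ is nondecreasing, $\varphi(n)/n$ is nonincreasing and $\varphi(1)=1$. So $E$ is a Banach symmetric sequence space with $\varphi_E=\varphi\ge h$.

We have $k_ib_i\le b_j$ for $i<j$, and $b_in_j/n_i\le b_j$ for $i>j$. Hence $\varphi(n_j)=b_j$, while $\varphi(k_jn_j)\ge k_jb_j$. For $p=n_j\log n_j$, Lemma \ref{test lemma} gives
$$\frac{\CC(L_p,E)}{\|K_E\|_{L_p\to L_p}}\gtrsim\frac{k_j}{b_j}\ge j .$$
\end{proof}

\begin{remark}\label{nonuniform}
Let $\|x\|_E=\max\{\|x\|_\infty,\|x\|_1/n\}$ and $p=n\log n$. By Lemma \ref{test lemma}, $\|K_E\|_{L_p\to L_p}$ is bounded by an absolute constant, while $\CC(L_p,E)\gtrsim\log n/\log\log n$. Thus $\CC(X,E)$ and $\|K_E\|_{X\to X}$ are always finite together, by Theorem \ref{pair thm}, but no increasing function of the second bounds the first, even among Banach spaces.
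\end{remark}

\end{document}
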